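\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}{Conjecture}
\newtheorem{maintheorem}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\GA}{{\rm GA}}
\newcommand{\EA}{{\rm EA}}
\newcommand{\GL}{{\rm GL}}
\newcommand{\IA}{\mathbb{A}}
\newcommand{\IP}{\mathbb{P}}
\newcommand{\IQ}{\mathbb{Q}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\cT}{\mathcal{T}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\hgt}{ht}

\begin{document}

\title{A stable range for the Dolgachev--Weisfeiler conjecture}
\author{Claude}
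\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Dolgachev--Weisfeiler conjecture on affine fibrations is now known to be false, but by a theorem of Asanuma it becomes true once enough variables are adjoined. We show that a linear number of variables is enough. Over a smooth affine variety of dimension $d$ over an infinite perfect field, every $\IA^n$-fibration becomes a vector bundle after adjoining $n+d+1$ variables. Over any Noetherian ring of dimension $d$ containing a field, a polynomial in $n$ variables that is a coordinate on every fiber becomes a coordinate after adjoining $n+d$ variables; earlier bounds were exponential in $d$. As an application, we obtain a global tubular neighborhood theorem for affine fibrations.
\end{abstract}

\section{Introduction}

Rings are commutative and unital, and $R^{[n]}$ is a polynomial ring in $n$ variables over $R$. A tuple $f=(f_1,\ldots,f_m)$ in $R^{[n]}$ is a {\em partial system of coordinates} if it extends to $n$ generators of the $R$-algebra $R^{[n]}$; for $m=1$ one speaks of a {\em coordinate}. An {\em $\IA^n$-fibration} over $R$ is a flat, finitely presented $R$-algebra $B$ with $B\otimes_R\kappa(\fp)\cong\kappa(\fp)^{[n]}$ for every prime $\fp$. Much of affine algebraic geometry grew out of the hope that polynomial rings and coordinates can be recognized from their fibers. Two forms of this hope are the following.

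\begin{conjecture}[Dolgachev--Weisfeiler \cite{VD}]\label{DW}
An $\IA^n$-fibration over a regular ring is the symmetric algebra of a projective module.
\end{conjecture}

\begin{conjecture}[Lewis \cite{Lewis}]\label{Lew}
If a tuple in $A[x]^{[n]}$ is a partial system of coordinates both modulo $x$ and after inverting $x$, then it is a partial system of coordinates over $A[x]$.
\end{conjecture}

Conjecture \ref{DW} holds for $n=1$ \cite{KM}, and for $n=2$ over a discrete valuation ring containing $\IQ$ \cite{Sathaye}. Lewis proved Conjecture \ref{Lew} for a large class of tuples built from elementary automorphisms. In 2026, however, Conjecture \ref{DW} was disproved in characteristic zero by $\IA^3$-fibrations over the line \cite{OAI1}. Asok, Dubouloz, Wendt and Wittich \cite{ADWW} extended these to families over bases of every dimension. There is also a stable coordinate in four variables that is not a coordinate \cite{OAI2}.

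What survives is a stable statement. Asanuma \cite{Asanuma} proved that a fibration over a regular ring becomes a symmetric algebra after some number of variables are adjoined. The natural measure of the failure of the conjectures is therefore how many are needed.

For special classes, one variable is enough. This was shown by Freudenburg \cite{Freud} for the V\'en\'ereau polynomial $y+x(xz+y(yu+z^2))$, and by Lewis \cite{Lewis} for all V\'en\'ereau-type polynomials. El Kahoui and Ouali \cite{KO} showed it for all fiberwise coordinates over $k[x]$, with $k$ algebraically closed of characteristic zero. Over bases of higher dimension, the general bounds known to us are exponential. For a fiberwise coordinate in $n$ variables over a $d$-dimensional Noetherian $\IQ$-algebra, the bound in \cite{KO} is $(2^d-1)n$. Dutta and Lahiri \cite{DL} sharpened it for affine algebras.

The exponential growth has a simple source. The argument passes through one stratum of the base at a time, and at each step it doubles the number of variables. Our goal is to show that the same variables can be reused on every stratum. We obtain two results.
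\begin{enumerate}
\item If $B$ is an $\IA^n$-fibration over a smooth algebra of dimension $d$ over an infinite perfect field, then $B^{[n+d+1]}$ is a symmetric algebra (Main Theorem \ref{mt1}).
\item A fiberwise coordinate in $n$ variables over a Noetherian ring of dimension $d$ is a coordinate after adjoining $n+d$ variables if the ring contains a field, and $3n+d$ in general. There is a similar bound for partial systems (Main Theorem \ref{mt2}).
\end{enumerate}
The number $n+d+1$ is one more than the dimension of the total space. This is the kind of range that appears in Mazur's stable equivalence theorem for manifolds \cite{Mazur}, and as there, it comes from the uniqueness of embeddings in high codimension. Neither proof uses Asanuma's theorem.

Two things are not achieved here. We do not decide whether the V\'en\'ereau polynomial is itself a coordinate. Also, although some stabilization is necessary by \cite{OAI1}, we do not know whether our bounds are optimal.

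\section{Preliminaries}

We use the following notation.
\begin{enumerate}
\item $\GA_n(R)$ is the group of invertible polynomial maps of $\IA^n_R$, written as $n$-tuples of polynomials.
\item $\EA_n(R)$ is the subgroup generated by the maps that add to one variable a polynomial in the others. These lift along any surjection of rings.
\item $R_a=R[a^{-1}]$, and a tuple in $R^{[n]}$ is a {\em partial system at $\fp$} if it is a partial system of coordinates over $R_\fp$.
\end{enumerate}
We often abbreviate ``partial system of coordinates'' to ``partial system''. A polynomial map that is invertible modulo a nilpotent ideal of $R$ is invertible. An $\IA^n$-fibration is a smooth algebra, and we always assume $n\geq1$.

\begin{definition}
Let $f=(f_1,\ldots,f_m)$ be a tuple in $R^{[n]}$.
\begin{enumerate}
\item It is a {\em fiberwise partial system} if it is a partial system over $\kappa(\fp)$ for every prime $\fp$ of $R$. For $m=1$ these are the residual coordinates of \cite{KO,DL}.
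\item When $R=A[x]$, it is {\em strongly residual} if it satisfies the hypothesis of Conjecture \ref{Lew}.
\end{enumerate}
\end{definition}

\begin{definition}
A surjection of $R$-algebras $R^{[M]}\to B$ is {\em tubular} if some $R$-isomorphism $R^{[M]}\cong\Sym_B(L)$, with $L$ a projective $B$-module, turns it into the augmentation. Geometrically, $\Spec B$ is then the zero section of a vector bundle structure on all of $\IA^M_R$.
\end{definition}

We rely on four published results.
\begin{enumerate}
\item[(A)] A finitely presented $R$-algebra that is a polynomial ring over every local ring of $R$ is $\Sym_R(P)$ for a finitely generated projective $P$ \cite{BCW}.
\item[(B)] Finitely generated projective modules over a polynomial ring over a field are free (Quillen \cite{Quillen} and Suslin).
\item[(C)] A stably free module over a Noetherian ring is free if its rank exceeds the dimension. If $O$ is a regular local ring, finitely generated projective modules over $O_a$ and over $O^{[M]}$ are stably free \cite{Bass}.
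\item[(D)] (Gabber \cite[Theorem 3.1.1]{CHK}.) Let $Y$ be a smooth irreducible affine variety of dimension $d$ over an infinite field, $Z\subsetneq Y$ a closed subset, and $y\in Z$. There are an open $U\ni y$, an open $V\subset\IA^d$, and an \'etale map $\varphi\colon U\to V$ that restricts to a closed immersion on $Z\cap U$ and satisfies $\varphi^{-1}\varphi(Z\cap U)=Z\cap U$.
\end{enumerate}

We begin with two short lemmas that already handle a single divisor in the base. The first is Quillen's dilation argument \cite{Quillen,BCW}. The second is a form of the doubling construction used in \cite{Asanuma,BBE}.

\begin{lemma}\label{translate}
For $F\in R[Y]^m$, let $\cT(F)$ be the set of $\beta\in R^m$ such that some $R[W]$-automorphism of $R[Y,W]$ sends $F$ to $F+\beta W$, where $W$ is one new variable. Then $\cT(F)$ is a submodule of $R^m$. If $F$ is a partial system over $R_s$, then $s^NR^m\subset\cT(F)$ for some $N$. In particular, if $F$ is a partial system at $\fp$, then $\cT(F)$ spans $\kappa(\fp)^m$.
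\end{lemma}
\begin{proof}
Composition gives closure under addition, and the substitution $W\mapsto rW$ gives closure under scalars.

Let $e$ be a standard basis vector. Over $R_s[W]$, let $\tau$ send $F$ to $F+eW$ and fix a set of complementary coordinates. Both $\tau$ and $\tau^{-1}$ are the identity modulo $W$. After substituting $s^NW$ for $W$ with $N$ large, they therefore come from endomorphisms over $R[W]$ that are the identity modulo $W$. Finitely many identities say that these are mutually inverse and that the first sends $F$ to $F+s^NeW$. They hold up to errors that are divisible by $W$ and killed by some $s^{N'}$. Substituting $s^{N'}W$ for $W$ removes the errors.
\end{proof}

\begin{lemma}\label{double}
Let $\pi$ be a nonzero divisor of a ring $\Lambda$, and let $\phi\in\Lambda[X_1,\ldots,X_n]^n$ be invertible modulo $\pi$. Then $\phi(X)+\pi Z$ is a partial system of $\Lambda[X,Z]$, where $Z=(Z_1,\ldots,Z_n)$.
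\end{lemma}
\begin{proof}
Let $\psi$ lift the inverse of $\phi$ modulo $\pi$. Set
$$U=\phi(X)+\pi Z,\qquad V=\frac{X-\psi(U)}{\pi}\in\Lambda[X,Z]^n.$$
Then $X=\psi(U)+\pi V$ and $\pi Z=U-\phi(\psi(U)+\pi V)$. The last expression is divisible by $\pi$ as a polynomial in $U$ and $V$. Hence $\Lambda[U,V]=\Lambda[X,Z]$.
\end{proof}

The next theorem extends the one-variable results of \cite{Freud,Lewis} to arbitrary rings, by an argument close to that of \cite{KO}. It is the model for what follows.

\begin{theorem}\label{strong}
Let $A$ be any ring. A strongly residual $m$-tuple $f$ in $A[x]^{[n]}$ is a partial system of $A[x]^{[n+m]}$.
\end{theorem}
\begin{proof}
After a change of coordinates defined over $A$, we have $f\equiv(X_1,\ldots,X_m)$ modulo $x$. By Lemma \ref{translate}, an automorphism sends $f$ to $f+x^N(W_1,\ldots,W_m)$ for some $N$. Over $\Lambda=A[x,X_{m+1},\ldots,X_n]$, the map $f$ is invertible modulo $x^N$, so Lemma \ref{double} applies.
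\end{proof}

Our general results are stated and proved in Section \ref{maintheorems}. Here we record some concrete consequences of Main Theorem \ref{mt1}. In each of them, $k$ is an infinite perfect field.

\begin{theorem}\label{poly}
If $B$ is an $\IA^n$-fibration over $R=k^{[d]}$, then $B^{[n+d+1]}\cong R^{[2n+d+1]}$ as $R$-algebras.
\end{theorem}
\begin{proof}
Combine Main Theorem \ref{mt1} with (B).
\end{proof}

Lewis \cite{Lewis} states the Dolgachev--Weisfeiler conjecture in terms of coordinates. In that language we have the following.

\begin{corollary}
Let $A=k^{[r]}$, and let $f$ be an $m$-tuple in $A^{[n]}$, with $m<n$, such that $A^{[n]}$ is an $\IA^{n-m}$-fibration over $A[f]$. Then $f$ is a partial system of $A^{[2n+r+1]}$.
\end{corollary}
\begin{proof}
Counting dimensions gives $A[f]\cong k^{[r+m]}$. By Theorem \ref{poly}, it suffices to adjoin $(n-m)+(r+m)+1=n+r+1$ variables.
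\end{proof}

\begin{corollary}
Let $Y=Y_t\to\cdots\to Y_0=\Spec k$ be a tower of affine space fibrations, and let $N=\dim Y$. Then $Y\times\IA^{N+1}\cong\IA^{2N+1}$.
\end{corollary}
\begin{proof}
By Main Theorem \ref{mt1}, $Y\times\IA^{N+1}$ is a vector bundle over $Y_{t-1}$, of rank greater than $\dim Y_{t-1}$. By induction on $t$, the variety $Y_{t-1}$ is a retract of an affine space. So the bundle is trivial by (B), and the inductive hypothesis applies to it.
\end{proof}

\section{Main results}

Lemmas \ref{general} to \ref{tube} are used for Main Theorem \ref{mt1}, and Lemma \ref{artin} for Main Theorem \ref{mt2}. The two proofs can be read independently.

\subsection{Calculations}

The first two lemmas carry the embedding theorem of Kaliman and Nori \cite{Kaliman,Srinivas} over to a base ring.

\begin{lemma}\label{general}
Let $K$ be an infinite field, $R$ a finitely generated $K$-algebra of dimension at most $d$, and $B$ a smooth $R$-algebra of relative dimension $n$. Let $u=(u_1,\ldots,u_p)$ and $v=(v_1,\ldots,v_q)$ each generate $B$. Let $\ell$ be an $s$-tuple made of general $K$-linear combinations of the $u_i$ together with general $K$-linear combinations of the $v_i$.
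\begin{enumerate}
\item If $s\geq 2n+d+1$, then $\ell$ generates $B$ over $R$.
\item If $s=2n+d$, then $\ell$ generates $B_\fp$ over $R_\fp$ for every nonmaximal prime $\fp$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $X=\Spec B$, let $\overline X$ be the closure of $(u,v)(X)$ in $(\IP^p\times\IP^q)_R$, and put $\partial=\overline X\setminus X$. Since $u$ and $v$ are both closed embeddings, $\partial$ lies in the product of the two hyperplanes at infinity. Thus three $K$-schemes map to $\IP^{p-1}\times\IP^{q-1}$:
\begin{enumerate}
\item[(a)] the complement of the diagonal in $X\times_RX$, by secant directions, of dimension at most $2n+d$;
\item[(b)] the projectivized relative tangent bundle, by tangent directions, of dimension at most $2n+d-1$;
\item[(c)] the boundary $\partial$, of dimension at most $n+d-1$.
\end{enumerate}
Vanishing at a given point is one linear condition on each of the $s$ forms defining $\ell$. So on each of these schemes, the common zero set of $s$ general forms has dimension at least $s$ less than the bound above. For $s\geq2n+d$ it is empty on (b) and (c) and finite on (a). For $s>2n+d$ it is empty on all three.

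We check that $\ell\colon X\to\IA^s_R$ is proper. Take a point of $X$ with values in a valued field, on which $R$ and $\ell$ are integral. It has a center on $\overline X$. If the center were in $\partial$, then both $u$ and $v$ would have an entry of negative value. One of our forms is nonzero at the center, so it would have negative value too, which is a contradiction.

By (b), $\ell$ is unramified. By (a), it is injective on geometric points, except over finitely many closed points of $\Spec R$ in the case $s=2n+d$. A proper, unramified morphism that is injective on geometric points is a closed immersion.
\end{proof}

\begin{lemma}\label{unique}
In the setting of Lemma \ref{general}, suppose $p=q=M$.
\begin{enumerate}
\item If $M\geq2n+d+2$, then $v=\theta(u)$ for some $\theta\in\langle\GL_M(K),\EA_M(R)\rangle$.
\item If $M\geq 2n+d+1$, the same holds over every localization of $R$ in which no maximal ideal of $R$ survives.
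\end{enumerate}
\end{lemma}
\begin{proof}
Apply general elements of $\GL_M(K)$ to $u$ and to $v$. By Lemma \ref{general}, each tuple $(v_1,\ldots,v_{i-1},u_{i+1},\ldots,u_M)$ then generates over the ring in question. So $v_i-u_i$ is a polynomial in this tuple, and an elementary map replaces $u_i$ by $v_i$. Do this for $i=1,\ldots,M$.
\end{proof}

Next we consider the Rees algebras that Asanuma \cite{Asanuma,Asanuma99} attached to embeddings. The ring $C[I/a^N]$ below may be pictured as a tube of $a$-adic radius $a^N$ around $\Spec B$. It depends only on the ideal $I+a^NC$. The next lemma identifies it using only information over $R_a$.

\begin{lemma}\label{tube}
Let $R$ be a Noetherian domain and $0\neq a\in R$. Let $C=R^{[M]}$, let $B=C/I$ be smooth over $R$, and put $L=I/I^2$. If $C_a\to B_a$ is tubular over $R_a$, then
$$C[I/a^N]\cong\Sym_B(L)$$
as $R$-algebras for all large $N$. If $C\to B$ is tubular, this holds for all $N$.
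\end{lemma}
\begin{proof}
Write $S=\Sym_B(L)=\bigoplus S_i$. It is flat over $R$, so $S\subset S_a$. By hypothesis, we may identify $C_a$ with $S_a$ in such a way that $I_a=(S_{\geq1})_a$ and the induced maps on $B_a$ and $L_a$ are the identity. The subring $S'=\bigoplus a^{-Ni}S_i$ is isomorphic to $S$. We show that it equals $C[I/a^N]$.

Let $y_i$ be the variables of $C$, and let $g_j$ be finitely many generators of $I$. Let $\bar y_i\in S_0$ and $\bar g_j\in S_1$ be their classes. Then
$$C[I/a^N]=R[y_i,\ g_j/a^N],\qquad S'=R[\bar y_i,\ \bar g_j/a^N].$$
We have $y_i-\bar y_i\in I_a$ and $g_j-\bar g_j\in I_a^2$. So for large $N$,
$$y_i-\bar y_i\in a^{-N}(I\cap S_{\geq1}),\qquad \frac{g_j-\bar g_j}{a^N}\in a^{-2N}(I^2\cap S_{\geq2}).$$
These differences lie in both rings, so the rings coincide. If $C\to B$ is tubular, we can take $C=S$, and equality holds for every $N$.
\end{proof}

Finally, we need to lift automorphisms from an Artinian quotient. They may be wild, so we allow extra variables. The important point is that their number does not depend on the ideal.

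\begin{lemma}\label{artin}
Let $(O,\fm)$ be a Noetherian local ring and $e\geq1$. Put $r=n$ if $O$ contains a field, and $r=3n$ otherwise. For every $\phi\in\GA_n(O/\fm^e)$, there is an element of $\GA_{n+r}(O)$ whose first $n$ components are congruent to $\phi(X_1,\ldots,X_n)$ modulo $\fm^e$.
\end{lemma}
\begin{proof}
Call $\phi$ {\em liftable} if it has this property. Composites of liftable maps are liftable.

First let $\phi=X+\epsilon P(X)$ with $\epsilon\in\fm$. Apply Lemma \ref{double} to $X+TP(X)$ over $O[T]$, with $\pi=T^e$, and then set $T=\epsilon$. This shows that $\phi$ is liftable. A map that is the identity modulo $\fm^i$, with $i\geq 1$, agrees modulo $\fm^{i+1}$ with a composite of such maps. By descending induction on $i$, every map that is the identity modulo $\fm$ is liftable.

It remains to find a liftable map with a prescribed reduction $\phi_0\in\GA_n(O/\fm)$. Both $\phi_0$ and its inverse are defined over a finitely generated field. As the prime field $F$ is perfect, this field has the form $F(t)[T]/(g)$, where $t$ is a tuple of indeterminates and $g$ is monic. Lift $t$ and $T$ to $O$.

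If $O$ contains a field, the lifts give a homomorphism $\Lambda=F(t)[T]\to O$ sending $g$ into $\fm$. Any lift of $\phi_0$ to $\Lambda[X]^n$ is invertible modulo $g^e$. Apply Lemma \ref{double} with $\pi=g^e$ and extend scalars to $O$.

Otherwise $F$ has characteristic $p>0$. The lifts then give a homomorphism $\Lambda=\IZ[t]_{(p)}[T]\to O$ sending $p$ and a monic lift of $g$ into $\fm$. Apply Lemma \ref{double} over $\Lambda/(p^e)$ with $\pi=g^e$. Apply it again to the resulting automorphism, over $\Lambda$ with $\pi=p^e$. This uses $4n$ variables in all.
\end{proof}

\subsection{Main Theorems}\label{maintheorems}

\begin{maintheorem}\label{mt1}
Let $k$ be an infinite perfect field, $R$ a smooth $k$-algebra of dimension $d$, and $B$ an $\IA^n$-fibration over $R$. Then $B^{[n+d+1]}\cong\Sym_R(P)$ for a finitely generated projective $R$-module $P$.
\end{maintheorem}

The essential case is the following local statement. We prove it by computing one tube in two ways, once over $O_a$ and once modulo a power of $a$.

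\begin{theorem}\label{local}
Let $k$ be an infinite perfect field, and let $O$ be the localization of a polynomial ring over $k$ at a prime of height $j$. If $B$ is an $\IA^n$-fibration over $O$ and $c\geq n+j+1$, then $B^{[c]}\cong O^{[n+c]}$.
\end{theorem}
\begin{proof}
We induct on $j$, keeping $c$ fixed. The case $j=0$ is part of the definition of a fibration. Let $j\geq1$, and put $M=n+c\geq2n+j+1$ and $C=O^{[M]}$.

Since $k$ is perfect, some of the variables give a separating transcendence basis of the residue field. Let $K\subset O$ be the field they generate. Then $O=Q_\fm$, where $Q=K[b_1,\ldots,b_j]$ and $\fm$ is a maximal ideal with separable residue field. After a linear change of variables, $b_1$ is a primitive element of that field. Subtracting polynomials in $b_1$ from the other variables, we get $\fm=(g(b_1),b_2,\ldots,b_j)$. Set $a=g(b_1)$ if $j=1$, and $a=b_j$ otherwise.

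\smallskip\noindent{\em Step 1: a model of $B$ along $a=0$.}
There is a smooth $O$-algebra $B'$ with
$$B'/aB'\cong B/aB,\qquad B'^{[c]}\cong O^{[M]}.$$
For $j=1$, take $B'=O^{[n]}$. For $j\geq2$, the ring $O/aO$ is a local ring of $K[b_1,\ldots,b_{j-1}]$ and is naturally a subring of $O$. Take $B'=(B/aB)\otimes_{O/aO}O$ and use the inductive hypothesis.

The second isomorphism gives a tubular presentation $B'=C/I'$ with free conormal module. By smoothness, the first lifts to $B'/a^NB'\cong B/a^NB$ for every $N$.

\smallskip\noindent{\em Step 2: inverting $a$.}
The inductive hypothesis applies at every prime of $O_a$. By (A), $B_a^{[c]}$ is the symmetric algebra of a projective $O_a$-module of rank $M$. This module is free by (C). So $B_a$ has a tubular presentation with $M$ generators.

\smallskip\noindent{\em Step 3: the first computation of the tube.}
The algebra $B$ comes from a smooth algebra over $Q_s$ for some $s\notin\fm$. By Lemma \ref{general}(1), it has $M$ generators, so we may write $B=C/I$.

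We now have two presentations of $B_a$ with $M$ generators. After changing $s$, both are defined over $Q_{sa}$, which has dimension $j$. No maximal ideal of $Q_{sa}$ survives in $O_a$. By Lemma \ref{unique}(2), the two presentations differ by an automorphism of $C_a$. Hence $C_a\to B_a$ is tubular. By Lemma \ref{tube}, we may fix $N\geq1$ with
\begin{equation}\label{first}
C[I/a^N]\cong\Sym_B(L),\qquad L=I/I^2.
\end{equation}

\smallskip\noindent{\em Step 4: the second computation of the tube.}
By Step 1, the ideals $I$ and $I'$ give two presentations of $B/a^NB$. Both are defined over $Q_s/(a^N)$ for some $s\notin\fm$. This ring has dimension $j-1$, and $M\geq2n+(j-1)+2$. By Lemma \ref{unique}(1), the presentations differ by a product of elementary maps and elements of $\GL_M(K)$.

Lift each factor to $O$. We obtain an automorphism of $C$ that carries $I+a^NC$ to $I'+a^NC$. Together with the last assertion of Lemma \ref{tube}, this gives
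\begin{equation}\label{second}
C[I/a^N]\cong C[I'/a^N]\cong B'^{[c]}\cong O^{[M]}.
\end{equation}

\smallskip\noindent{\em Step 5: the conormal module.}
By \eqref{first} and \eqref{second}, $\Sym_B(L)\cong O^{[M]}$. Thus $B$ is a retract of $O^{[M]}$, and $L$ is stably free by (C). Its rank is $c>n+j\geq\dim B$, so it is free. Therefore $B^{[c]}\cong O^{[M]}$.
\end{proof}

The passage to an arbitrary smooth base follows Lindel's treatment of projective modules \cite{Lindel}.

\begin{proof}[Proof of Main Theorem \ref{mt1}]
We may assume that $Y=\Spec R$ is irreducible. By (A), it suffices to show that $B^{[n+d+1]}$ is a polynomial ring at each point $y\in Y$. The generic fiber is an affine space, so we can fix a trivialization of $B$ outside a closed subset $Z\subsetneq Y$. We may assume $y\in Z$.

Take $\varphi\colon U\to V$ as in (D). The scheme $U\times_VU$ is covered by two open sets, the diagonal and $(U\setminus Z)\times_V(U\setminus Z)$. Hence $\Spec B|_U$ and the trivial family over $V\setminus\varphi(Z\cap U)$, together with our trivialization, form an \'etale descent datum. It defines a smooth affine family over $V$ whose pullback to $U$ is $\Spec B|_U$.

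This family is an $\IA^n$-fibration, because $\varphi$ preserves residue fields along $Z\cap U$. Apply Theorem \ref{local} at the point $\varphi(y)\in\IA^d$ and pull back.
\end{proof}

\begin{corollary}\label{tubular}
Let $R$ and $B$ be as in Main Theorem \ref{mt1}, and let $M\geq2n+d+2$. Then every surjection of $R$-algebras $R^{[M]}\to B$ is tubular.
\end{corollary}
\begin{proof}
Main Theorem \ref{mt1} provides an $R$-algebra map $B\to R$. Let $T=\Omega_{B/R}\otimes_BR$. By Forster's bound (see \cite{EE}), $T$ has $n+d$ generators, so $T\oplus T'\cong R^M$ for some $T'$.

The algebra $B\otimes_R\Sym_R(T')$ is locally $B^{[M-n]}$, so it is locally polynomial. By (A), it equals $\Sym_R(E)$ for some $E$. Restricting its differentials to a section gives $E\cong T\oplus T'\cong R^M$. So one presentation with $M$ generators is tubular. By Lemma \ref{unique}(1), all of them are.
\end{proof}

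For coordinates, we can drop all regularity assumptions on the base.

\begin{maintheorem}\label{mt2}
Let $R$ be a Noetherian ring of dimension $d$, and let $f$ be a fiberwise partial system of length $m$ in $R^{[n]}$. Then $f$ is a partial system of $R^{[n+N]}$ in each of the following cases.
\begin{enumerate}
\item $R$ contains an infinite field, and $N=n+m+d-1$.
\item $R$ contains a field, $m=1$, and $N=n+d$.
\item $R$ is arbitrary, $m=1$, and $N=3n+d$.
\end{enumerate}
\end{maintheorem}

Put $r=n$ in cases 1 and 2, and $r=3n$ in case 3. Put $s=m+d-1$, so that $N=r+s$. To the variables $X$ of $f$ we adjoin $Z=(Z_1,\ldots,Z_r)$ and $W_1,\ldots,W_s$. Given vectors $\alpha_1,\ldots,\alpha_s\in R^m$ and a subset $S\subset\{1,\ldots,s\}$, set
$$F_S=f+\sum_{i\in S}\alpha_iW_i,$$
regarded as a tuple in $R[X,Z,W_i:i\in S]$. We write $F$ for $F_{\{1,\ldots,s\}}$. Let $\mu_S(\fp)$ be the codimension in $\kappa(\fp)^m$ of the span of the $\alpha_i$ with $i\in S$.

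\begin{claim}\label{absorb}
If $\mu_S(\fq)=0$ for all $\fq\subsetneq\fp$, then $F_S$ is a partial system at $\fp$.
\end{claim}
\begin{proof}
The hypothesis says that the span of these $\alpha_i$ over $R_\fp$ contains $\fp^eR_\fp^m$ for some $e\geq1$. The tuple $f$ is a partial system over $\kappa(\fp)$, hence over $R_\fp/\fp^eR_\fp$. By Lemma \ref{artin}, it is congruent modulo $\fp^e$ to a partial system $g$ of $R_\fp[X,Z]$. So $g=f+\sum_{i\in S}\alpha_ih_i$ with $h_i\in R_\fp[X,Z]$.

The automorphism $W_i\mapsto W_i+h_i$ sends $F_S$ to $g+\sum_{i\in S}\alpha_iW_i$. This is a partial system, because $g$ is one in the variables $X,Z$ alone.
\end{proof}

We now move the vectors into general position, in the manner of the basic element theory of Eisenbud and Evans \cite{EE}. Each vector is adjusted again at every height, and this is how the variables $W_i$ are reused. The condition we want is
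\begin{equation}\label{star}
\mu_S(\fp)\leq\max\{0,\ m+\hgt\fp-|S|\}.
\end{equation}

\begin{claim}\label{move}
For each $j$ with $0\leq j\leq d$, the $\alpha_i$ can be chosen so that an $R$-automorphism of $R[X,Z,W]$ sends $f$ to $F$, and \eqref{star} holds for all $S$ and all $\fp$ of height less than $j$.
\end{claim}
\begin{proof}
For $j=0$, take all $\alpha_i=0$. Assume the claim for some $j<d$. We modify $\alpha_1,\ldots,\alpha_s$ in turn. When we reach $\alpha_i$, we assume \eqref{star} for the following pairs $(S,\fp)$, which we call {\em settled}:
\begin{itemize}
\item all pairs with $\hgt\fp<j$;
\item all pairs with $\hgt\fp=j$ and $S\subset\{1,\ldots,i-1\}$.
\end{itemize}
This holds for $i=1$, since $\mu_\emptyset=m$.

Let $S_i$ be the complement of $\{i\}$, so that $|S_i|=m+d-2$. If $\hgt\fp\leq j$ and $\fq\subsetneq\fp$, then $\hgt\fq\leq j-1\leq d-2$, and \eqref{star} gives $\mu_{S_i}(\fq)=0$. By Claim \ref{absorb} and Lemma \ref{translate}, the module $\cT=\cT(F_{S_i})$ spans $\kappa(\fp)^m$ at every prime of height at most $j$. By the definition of $\cT$, we may replace $\alpha_i$ by any element of $\alpha_i+\cT$, at the cost of an automorphism fixing $W_i$.

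Call a settled pair $(S,\fp)$ with $i\notin S$ {\em critical} if
$$\mu_S(\fp)=m+\hgt\fp-|S|>0.$$
For such a pair, \eqref{star} gives $\mu_S(\fq)<\mu_S(\fp)$ for all $\fq\subsetneq\fp$. So $\fp$ is a minimal prime of one of the finitely many closed sets $\{\mu_S\geq t\}$. There are therefore only finitely many critical pairs.

Choose the new $\alpha_i$ so that, for each critical pair $(S,\fp)$, it lies outside the span of $\{\alpha_l:l\in S\}$ in $\kappa(\fp)^m$. This is possible in all three cases. If $R$ contains an infinite field $K$, each condition excludes a proper $K$-affine subspace of $\alpha_i+\cT$, and finitely many of these cannot cover it. If $m=1$, we need an element of the coset $\alpha_i+\cT$ outside finitely many primes, none of which contains the ideal $\cT$. Such an element exists by prime avoidance for cosets.

Now let $(S,\fp)$ be settled with $i\notin S$. If it is critical, then $\mu_{S\cup\{i\}}(\fp)=\mu_S(\fp)-1$. If it is not, then $\mu_S(\fp)$ is already either zero or at most $m+\hgt\fp-|S|-1$. In both cases \eqref{star} holds for $(S\cup\{i\},\fp)$. The sets not containing $i$ are unaffected, so we may proceed to $\alpha_{i+1}$. After modifying $\alpha_s$, we have the claim for $j+1$.
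\end{proof}

\begin{proof}[Proof of Main Theorem \ref{mt2}]
Apply Claim \ref{move} with $j=d$. Since $s=m+d-1$, the vectors $\alpha_1,\ldots,\alpha_s$ span $\kappa(\fq)^m$ whenever $\hgt\fq<d$. By Claim \ref{absorb}, $F$ is a partial system at every prime, and hence so is $f$, in the ring $D=R[X,Z,W]$. By (A), $D\cong\Sym_{R[f]}(P)$ for a projective module $P$.

It remains to see that $P$ is free. The Jacobian matrix of $f$ has rank $m$ everywhere, so $\Omega_{R[X]/R[f]}\oplus R[X]^m\cong R[X]^n$. Since $N\geq m$, the module
$$P\otimes_{R[f]}D\cong\Omega_{D/R[f]}\cong\bigl(\Omega_{R[X]/R[f]}\otimes_{R[X]}D\bigr)\oplus D^N$$
is free. Applying the augmentation $D\to R[f]$ shows that $P$ is free. Thus $D$ is a polynomial ring over $R[f]$, as required.
\end{proof}

\begin{remark}
The dimension of the base enters the two proofs in different places. In Main Theorem \ref{mt1} it is needed for general position, including at infinity. In Main Theorem \ref{mt2} it is the number of generators of an ideal primary to a maximal ideal. We do not know whether there is a bound that depends on $n$ alone.
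\end{remark}

\end{document}
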